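\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[hidelinks]{hyperref}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\Sha}{\mathrm{III}}
\newcommand{\Kn}{\mathrm{K3}^{[n]}}
\newcommand{\Kum}{\mathrm{Kum}_n}

\title[Twists of the known hyper-K\"ahler manifolds]{Tate--Shafarevich twists of the known hyper-K\"ahler manifolds: Sacc\`a's conjecture and bimeromorphic types}
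\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a Lagrangian fibration, with arbitrary singular fibers, on a hyper-K\"ahler manifold $X$ of $\Kn$, generalized Kummer, OG6 or OG10 type.
We prove that each of its K\"ahler Tate--Shafarevich twists is bimeromorphic over the base to a degenerate twistor deformation of $X$.
In particular, it is deformation equivalent to $X$.
This settles Sacc\`a's conjecture for all known deformation types, and shows that twisting the known examples cannot produce a new one.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All spaces are complex and carry the analytic topology.
Hyper-K\"ahler manifolds are compact and irreducible.

An elliptic K3 surface can be cut into pieces over an open cover of its base and glued back along fiberwise translations.
Classically, the surfaces obtained this way all lie in one connected family.

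The construction makes sense for any Lagrangian fibration $\pi:X\to B=\mathbb P^n$ on a hyper-K\"ahler manifold of dimension $2n\ge4$.
Let $\cA$ be the sheaf on $B$ of automorphisms that are locally flows of vertical vector fields.
A class $\phi$ in $\Sha=H^1(B,\cA)$ gives a reglued fibration $X^\phi\to B$, called a Tate--Shafarevich twist.
The exponential map defines a subgroup $\Sha^0\subset\Sha$, the image of $H^1(B,\Omega^1_B)\cong\mathbb C$.
Twists by $\Sha^0$ are the degenerate twistor deformations of $X$ \cite{AR}, and they are all K\"ahler \cite{SV,Aba}.

A class outside $\Sha^0$ comes with no path to the origin.
Still, $X^\phi$ is hyper-K\"ahler whenever it is K\"ahler \cite{Aba}, so twisting is a possible source of new deformation types.
The following conjecture predicts that it is not.

\begin{conjecture}\label{conj}
Projective hyper-K\"ahler manifolds whose Lagrangian fibrations differ by a Tate--Shafarevich twist are deformation equivalent.
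\end{conjecture}

Sacc\`a \cite{Sac} posed this for a fibration with integral fibers and its relative compactified Albanese.
The general form is \cite[Conjecture 1]{Bai}.
In that paper, Bai proves that the two manifolds have isomorphic rational Hodge structures, and that the conjecture holds if both fibrations have $C^\infty$ sections.
As he explains, such sections can fail to exist already in $\Kn$ type.
Twists of the fibrations attached to K3 surfaces and cubic fourfolds were studied by Markman \cite{Mar14}, Huybrechts and Mattei \cite{HM}, and Dutta, Mattei and Shinder \cite{DMS}.

We prove the conjecture for the four \emph{known types}, namely $\Kn$, $\Kum$, OG6 and OG10.
We assume nothing about sections or fibers, and we do not need projectivity.

\begin{theorem}\label{main}
Let $\pi:X\to\mathbb P^n$ be a Lagrangian fibration on a hyper-K\"ahler manifold of known type.
Every K\"ahler Tate--Shafarevich twist of $X$ is a hyper-K\"ahler manifold deformation equivalent to $X$.
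\end{theorem}

By the work of Fu, Wang and Zheng \cite{FWZ4,FWZ6,FWZ}, this covers every hyper-K\"ahler manifold with $b_2=23$ whose dimension is $4$, $6$ or at least $20$.

Theorem \ref{main} follows from a description of the twists up to bimeromorphic equivalence.
Write $F$ for a smooth fiber.

\begin{theorem}\label{bimero}
Let $X$ be as in Theorem \ref{main} and let $\phi\in\Sha$.
The following are equivalent.
\begin{enumerate}
\item[(a)] $X^\phi$ is bimeromorphic to a compact K\"ahler manifold.
\item[(b)] The restriction $H^2(X^\phi,\R)\to H^2(F,\R)$ is nonzero.
\item[(c)] $X^\phi$ is bimeromorphic over $B$ to $X^s$ for some $s\in\Sha^0$.
\end{enumerate}
In types $\Kn$, OG6 and OG10, these conditions hold for every $\phi$.
\end{theorem}

Kummer type is left out of the last sentence because the Bogomolov--Guan manifolds occur among its twists; see \cite[Remark 5.3.13]{Aba}.

The proof has a general part and a part that uses the known examples.
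In Section \ref{s:class} we define a subgroup $\Theta(X)\subset H^3(X,F;\Z)$ and attach a class $c(\phi)\in\Theta(X)$ to each twist.
Condition (b) forces $c(\phi)$ to be torsion.
If $c(\phi)$ vanishes, then up to $\Sha^0$ the polarization turns the gluing translations into differences of line bundles.
In Section \ref{s:untwist} we use these line bundles to undo the twist.
This gives a criterion valid in any deformation type.

\begin{theorem}\label{criterion}
Let $\pi:X\to\mathbb P^n$ be a Lagrangian fibration on a projective hyper-K\"ahler manifold with $b_2(X)\ge5$.
Assume that:
\begin{enumerate}
\item[(K)] the kernel of the primitive polarization of the smooth fibers is a constant group $K$, whose action by translations extends to a symplectic action on $X$ that is free outside codimension $4$;
\item[(T)] the group $\Theta(X)$ is torsion-free.
\end{enumerate}
Then (a), (b) and (c) are equivalent, and every K\"ahler twist of $X$ is a hyper-K\"ahler manifold deformation equivalent to $X$.
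If $b_3(X)=0$, then every twist satisfies (c).
\end{theorem}

For the known types, (K) is a theorem of Kim \cite[Theorem 1.1 and the paragraph after it]{Kim}.
The rest of the paper verifies (T).

\begin{theorem}\label{torsionfree}
If $X$ is of known type, then $\Theta(X)$ is torsion-free.
\end{theorem}

The group $\Theta(X)$ depends on singular fibers in every codimension, and we have no description of these for an arbitrary $X$.
What makes it accessible is that it can only grow under small deformations.
In Section \ref{s:series} this reduces the two infinite series to moduli spaces of sheaves on surfaces of Picard rank one.
There we compute with the universal curve, following the method of \cite{Mar14,DMS}.
For O'Grady's examples the corresponding moduli spaces are too special for this reduction.
In Section \ref{s:ogrady} we show instead that the whole group $H^3(X,F;\Z)$ is torsion-free.

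We do not prove (K) or (T) for deformation types that might yet be discovered, so Conjecture \ref{conj} remains open for those.

\section{The topological class of a twist}\label{s:class}

Let $h$ be the hyperplane class on $B$ and put $f=\pi^*h$.
Orthogonal complements in $H^2(X)$ refer to the Beauville--Bogomolov--Fujiki form $q$.
Let $j:U\hookrightarrow B$ be a dense Zariski open over which $\pi$ is smooth, and let $\Lambda$ be the local system on $U$ with stalks $H_1(X_b,\Z)$.
Fix $b_0\in U$ and take $F=X_{b_0}$.

We use the following standard facts \cite{Mat00,Mat05,Mat16,AR}.
\begin{enumerate}
\item The fibers of $\pi$ have pure dimension $n$. We have $\pi_*T_{X/B}\cong\Omega_B^1$ and $R^i\pi_*\cO_X\cong\Omega^i_B$.
\item The restriction $H^2(X,\Q)\to H^2(F,\Q)$ has kernel $f^\perp$. Its image is the space of monodromy invariants, and is spanned by a primitive polarization $\lambda\in H^2(F,\Z)$.
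\item Over the germ $T$ of deformations of $X$ that keep $f$ of type $(1,1)$, the map $\pi$ extends to a family of Lagrangian fibrations $\Pi:\mathcal X\to B\times T$.
\end{enumerate}

Consider the Leray spectral sequence
\[
E_2^{p,q}=H^p(B,b_0;R^q\pi_*\Z)\Longrightarrow H^{p+q}(X,F;\Z).
\]
For $p\ge2$ the base point may be dropped.
We have $E_2^{3,0}=0$, and $d_2:E_2^{2,1}\to E_2^{4,0}$ vanishes because $f^2$ is not torsion.
So there is an edge map $H^2(B,R^1\pi_*\Z)\to H^3(X,F;\Z)$.

\begin{definition}
The image of this map is denoted $\Theta(X)$.
Equivalently,
\[
\Theta(X)=H^2(B,R^1\pi_*\Z)\big/d_2\{\nu\in H^0(B,R^2\pi_*\Z):\nu|_U=0\}.
\]
\end{definition}

\begin{lemma}\label{rational}
The map $\Theta(X)\otimes\Q\to H^3(X,\Q)$ is injective.
\end{lemma}
\begin{proof}
An element of the kernel is represented by $d_2\nu$ for a section $\nu$ of $R^2\pi_*\Q$.
By (2), we can subtract from $\nu$ a class of $H^2(X,\Q)$ so that it vanishes on $U$.
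This does not change $d_2\nu$.
\end{proof}

\begin{lemma}\label{semicont}
The group $H^3(X,F;\Z)$ is invariant under deformations of the fibration.
Inside it, $\Theta(X)\subset\Theta(X_t)$ for all $t\in T$ close to the origin.
\end{lemma}
\begin{proof}
The pair $(\mathcal X,\Pi^{-1}(b_0\times T))$ is differentiably trivial over $T$, which gives the first claim.
By proper base change, $H^2(B,R^1\pi_*\Z)$ is the colimit of the groups $H^2(B\times T',R^1\Pi_*\Z)$ over small balls $T'$ around the origin.
It is finitely generated, so one of these groups surjects onto it.
Restrict to $B\times\{t\}$ and use the naturality of the edge map.
\end{proof}

The next lemma is a form of Nori's lemma \cite[Lemma 1.5]{Nori}.

\begin{lemma}\label{nori}
Let $g:Y\to V$ be a proper surjection of complex manifolds with connected fibers.
Suppose that, outside an analytic subset of $V$ of codimension at least $2$, every fiber contains a point where $g$ is a submersion.
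Then for each $v\in V$ and each nearby smooth fiber $Y_{v'}$, the map $H_1(Y_{v'},\Z)\to H_1(Y_v,\Z)$ is surjective.
Hence $H^1(Y_v,\Z)$ is a saturated subgroup of $H^1(Y_{v'},\Z)$.
\end{lemma}
\begin{proof}
Shrink $V$ to a small ball around $v$, and let $V'$ be the set of regular values.
Then $\pi_1(g^{-1}V')$ surjects onto $\pi_1(Y)$.
So the image of $\pi_1(Y_{v'})$ in $\pi_1(Y)$ is normal, and the quotient is a quotient of $\pi_1(V')$.
The latter is normally generated by meridians around divisors.
Local sections lift these to loops that are contractible in $Y$, so the quotient is trivial.
\end{proof}

From here to the end of Section \ref{s:untwist}, we assume that $X$ is projective and $b_2(X)\ge5$.

\begin{corollary}\label{R1}
We have $R^1\pi_*\Z=j_*\Lambda^\vee$.
\end{corollary}
\begin{proof}
The points $t$ for which $X_t$ is projective of Picard rank two are dense in $T$.
For these, the fiber over a general point of any divisor in $B$ is reduced \cite[Corollary 1.2]{KOS}; see also \cite[Lemma 2.2]{FWZ}.
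The locus in $B\times T$ over which $\Pi$ is nowhere a submersion is analytic and contains no slice $B\times\{t\}$.
A divisor in it would therefore meet every slice in a divisor, which is impossible.

So Lemma \ref{nori} applies to $\Pi$, and $R^1\pi_*\Z$ is a saturated subsheaf of $j_*\Lambda^\vee$.
The two sheaves agree rationally by the local invariant cycle theorem \cite[6.2.9]{BBD}.
\end{proof}

Let $\Gamma$ be the kernel of $\exp:\pi_*T_{X/B}\to\cA$.
It is a subsheaf of $j_*\Lambda$, so $\lambda$ maps it to $R^1\pi_*\Z$.
Contraction with a K\"ahler class restricting to $\lambda$ gives a nonzero map $\pi_*T_{X/B}\to R^1\pi_*\cO_X$.
This is an isomorphism, since $\Omega^1_B$ is simple.
The two maps are compatible over $U$, hence everywhere, and induce
\[
\lambda:\cA\longrightarrow\cA^\vee:=R^1\pi_*\cO_X/R^1\pi_*\Z.
\]
Over $U$ this is the polarization $A\to A^\vee$ of the abelian scheme $A$ of translations of $X_U$.

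\begin{definition}
For $\phi\in\Sha$, let $\bar\phi\in H^2(B,\Gamma)$ be its coboundary.
We write $c(\phi)$ for the class of $\lambda(\bar\phi)$ in $\Theta(X)$.
\end{definition}

The following comparison of Leray differentials is in the spirit of \cite{Aba}.

\begin{proposition}\label{torsion}
If $H^2(X^\phi,\R)\to H^2(F,\R)$ is nonzero, then $c(\phi)$ is torsion.
\end{proposition}
\begin{proof}
Represent $\phi$ by $\phi_{ij}=\exp(v_{ij})$ on a cover $\{U_i\}$, and put $X_i=\pi^{-1}(U_i)$.
Thus $X^\phi$ is obtained by identifying $x\in X_j$ with $\phi_{ij}(x)\in X_i$, and the \v Cech coboundary $\delta v$ represents $\bar\phi$.

Twisting does not change the monodromy.
By (2), there is a closed real $2$-form on $X^\phi$ with class $\lambda$ on $F$.
It is given by forms $\eta_i$ on $X_i$ with $\eta_j=\phi_{ij}^*\eta_i$.
Viewing $v_{ij}$ as a real vector field, we have
\[
\eta_j-\eta_i=d\beta_{ij},\qquad \beta_{ij}=\int_0^1\exp(tv_{ij})^*(\iota_{v_{ij}}\eta_i)\,dt.
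\]
So the classes $[\eta_i]$ form a section $\nu$ of $R^2\pi_*\R$.
In the Leray spectral sequence of $X$, the class $\pm d_2\nu$ is represented by the closed $1$-forms $\delta\beta$.

On a smooth fiber, identify $\lambda$ with its translation-invariant representative.
The average of $\beta_{ij}$ under translations is $\iota_{v_{ij}}\lambda$, so $\delta\beta$ has class $\lambda(\delta v)$ there.
By Corollary \ref{R1}, sections of $R^1\pi_*\R$ are determined on smooth fibers.
Hence $\lambda(\bar\phi)=\pm d_2\nu$ with real coefficients.
This says that $c(\phi)$ vanishes in $H^3(X,\R)$, and Lemma \ref{rational} concludes.
\end{proof}

\section{Untwisting by line bundles}\label{s:untwist}

\begin{lemma}\label{bundles}
Suppose $c(\phi)=0$.
After changing $\phi$ by an element of $\Sha^0$ and refining the cover, there are line bundles $L_i$ on $X_i$, topologically trivial on smooth fibers, such that
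\[
\lambda(\phi_{ij})=L_i\otimes L_j^{-1}\quad\text{in }R^1\pi_*\cO_X^\times.
\]
\end{lemma}
\begin{proof}
Write $\lambda(\bar\phi)=d_2\nu$ with $\nu|_U=0$.
The exponential sequence gives
\[
0\to R^1\pi_*\Z\to R^1\pi_*\cO_X\to R^1\pi_*\cO_X^\times\to R^2\pi_*\Z\to R^2\pi_*\cO_X.
\]
The last sheaf is torsion-free, so $\nu$ maps to zero in it.
Thus $\nu$ is locally the Chern class of a line bundle $L_i$.
The cocycle $L_i\otimes L_j^{-1}$ defines a class in $H^1(B,\cA^\vee)$ whose coboundary in $H^2(B,R^1\pi_*\Z)$ is $\pm d_2\nu$.

After dualizing the $L_i$ if necessary, this class differs from $\lambda(\phi)$ by the image of an element of $H^1(B,R^1\pi_*\cO_X)\cong H^1(B,\pi_*T_{X/B})$.
Changing $\phi$ by the corresponding element of $\Sha^0$ makes the two classes equal.
The remaining \v Cech coboundary is absorbed into the $L_i$.
\end{proof}

Let $l_i$ be the section of $A^\vee$ over $U_i\cap U$ defined by $L_i$, and put
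\[
Z_i=\{(x,a+x):\lambda(a)=l_i(\pi(x))\}\subset X\times_BX|_{U_i\cap U}.
\]
An arbitrary holomorphic section over $U_i\cap U$ could have essential singularities along the discriminant.
The theorem of the square rules this out for $l_i$.

\begin{lemma}\label{closure}
The closure of $Z_i$ in $X_i\times_{U_i}X_i$ is analytic.
\end{lemma}
\begin{proof}
As $X$ is projective, $A\to U$ and the action $\mu:A\times_UX_U\to X_U$ are algebraic.
Take an ample line bundle $\mathcal H$ on $X$, with class $N\lambda$ on $F$.
The restriction of $\mathcal N=\mu^*\mathcal H\otimes\operatorname{pr}_2^*\mathcal H^{-1}$ to $\{a\}\times X_b$ is the point $N\lambda(a)$ of $A_b^\vee$.

Choose a projective compactification $\bar A\to B$ of $A\to U$ and a coherent extension $\bar{\mathcal N}$ of $\mathcal N$ to $\bar A\times_BX$.
The support of
\[
R^n\operatorname{pr}_{1*}(\bar{\mathcal N}\otimes\operatorname{pr}_2^*L_i^{-N})
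\]
is a closed analytic subset of $\bar A|_{U_i}$.
Top cohomology commutes with base change, and a topologically trivial line bundle on an abelian $n$-fold has $H^n\ne0$ exactly when it is trivial.
So this support meets $A$ in the set $\{N\lambda(a)=Nl_i\}$.

That set is a finite \'etale cover of $U_i\cap U$, and $\lambda^{-1}(l_i)$ is a union of its connected components.
Hence $\lambda^{-1}(l_i)$ has analytic closure in $\bar A|_{U_i}$.
The graph of $\mu$ has algebraic closure in $\bar A\times_BX\times_BX$, so the claim follows from the proper mapping theorem.
\end{proof}

\begin{proposition}\label{untwist}
Assume (K).
If $c(\phi)=0$, then $X^\phi$ is bimeromorphic over $B$ to $X^s$ for some $s\in\Sha^0$.
\end{proposition}
\begin{proof}
Choose $s\in\Sha^0$ such that $\phi-s$ has the form given by Lemma \ref{bundles}, and put $X'=X^{\phi-s}$.
The group $K$ commutes with $\cA$, so it acts on $X'$.
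The sets $Z_i$ glue to a subset $Z_U\subset X_U\times_UX'_U$, which is the preimage of the graph of an isomorphism $X_U/K\cong X'_U/K$.
By Lemma \ref{closure}, its closure $Z$ is analytic.
We obtain a bimeromorphic map $X/K\dashrightarrow X'/K$.

By (K), the quotient $X/K$ is terminal.
So is $X'/K$, being locally isomorphic to it.
Fiberwise translations preserve the holomorphic volume form, so both quotients have trivial canonical bundle.
The map between them is therefore an isomorphism in codimension one.

It follows that $Z\to X$ is a finite \'etale cover away from a subset of codimension at least $2$.
As $X$ is simply connected, this cover splits.
Locally on $U$, any component of it is the graph of a translation.
Such a component defines a bimeromorphic map $X\dashrightarrow X'$ over $B$ that commutes with $\cA$.
Twisting both sides by $s$ gives $X^s\dashrightarrow X^\phi$.
\end{proof}

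\begin{proof}[Proof of Theorem \ref{criterion}]
Assume (a).
The pushforward of a K\"ahler class from a modification of $X^\phi$ is nonzero on a general fiber, so (b) holds.
Under (b), Proposition \ref{torsion} and (T) give $c(\phi)=0$, and Proposition \ref{untwist} gives (c).
Finally, (c) implies (a) because $X^s$ is K\"ahler \cite{SV,Aba}.

Suppose $X^\phi$ is K\"ahler.
It has trivial canonical bundle, so it is isomorphic to $X^s$ in codimension one, and is therefore hyper-K\"ahler.
Bimeromorphic hyper-K\"ahler manifolds are deformation equivalent \cite{Huy}, and $X^s$ is a deformation of $X$.

If $b_3(X)=0$, then Lemma \ref{rational} and (T) give $\Theta(X)=0$.
So Proposition \ref{untwist} applies to every $\phi$.
\end{proof}

\section{Curves on symplectic surfaces}\label{s:curves}

Let $S$ be a K3 or abelian surface with $\operatorname{NS}(S)=\Z H$, where $H$ is ample.
Let $L$ be a line bundle of class $mH$ such that $B=|L|$ has dimension $n\ge2$.
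Consider the moduli space of semistable sheaves with Mukai vector $(0,mH,\chi)$, where $\chi\ne0$.
If $S$ is abelian, replace it by an Albanese fiber on which the determinant is $L$.
We need two cases.
\begin{enumerate}
\item[(I)] $\gcd(m,\chi)=1$. This space $M$ is smooth, of type $\Kn$ or $\Kum$ \cite{Yos}.
\item[(II)] $H^2=m=\chi=2$. We let $M$ be the blowup of the reduced singular locus. It is of type OG10 or OG6 \cite{LS,PR}.
\end{enumerate}
We call $M$, with its support map $\pi:M\to B$, a \emph{model} of type (I) or (II).

The system $|L|$ is base point free: $S$ contains no elliptic curve, and $L^2\ge6$ in the abelian case.
So the universal curve $p:\cC\to B$ is a $\mathbb P^{n-1}$-bundle over $S$, and
\begin{equation}\label{bundleformula}
H^2(\cC)=H^2(S)\oplus H^0(S)h,\qquad H^3(\cC)=H^3(S)\oplus H^1(S)h
\end{equation}
with any coefficients.

Shrink $U$ so that $p$ is smooth over it.
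For $b\in U$, the fiber $M_b$ is a torsor under
\[
P_b=\ker(\operatorname{Pic}^0(C_b)\to\operatorname{Alb}(S)).
\]
Thus $\Lambda^\vee_b=H^1(C_b,\Z)/H^1(S,\Z)$.
This description extends over the whole base, including the non-reduced curves.

\begin{lemma}\label{sequence}
We have $R^1p_*\Z=j_*j^*R^1p_*\Z$, and there is an exact sequence of sheaves on $B$
\[
0\to H^1(S,\Z)\to R^1p_*\Z\to R^1\pi_*\Z\to0.
\]
\end{lemma}
\begin{proof}
Over a general pencil, the base points give sections of $p$.
So Lemma \ref{nori} applies to $p$, and the first claim follows from the local invariant cycle theorem.
Together with Corollary \ref{R1}, this gives the sequence, except for surjectivity on the right.

Let $b\in B$ and let $b'\in U$ be nearby.
Since $H^1(C_b,\Z)$ is saturated in $H^1(C_{b'},\Z)$, its quotient by $H^1(S,\Z)$ is saturated in $\Lambda^\vee_{b'}$.
This quotient has finite index in the local invariants, because $H^1(S,\Q)$ is a direct summand of $j^*R^1p_*\Q$.
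So it equals the local invariants.
\end{proof}

\section{The two infinite series}\label{s:series}

\begin{lemma}\label{degrees}
Every global section of $R^2p_*\Z$ comes from $H^2(S,\Z)$.
\end{lemma}
\begin{proof}
A section $\nu$ assigns an integer $\nu_b(C')$ to each cycle $C'$ supported on $C_b$, and is determined by these integers.

For $1\le k\le m$, consider the pairs $(C',C'')$ of effective divisors such that $C'$ has class $kH$ and $C'+C''\in|L|$.
They form a connected space.
Indeed, for $k=m$ it is $B$.
For $k<m$ it is a fiber product of two projective bundles over $\operatorname{Pic}^{kH}(S)$.
The number $\nu_{C'+C''}(C')$ is locally constant on this space, so it has a single value $\nu_k$.

Some member of $|L|$ is a sum of $m$ curves of class $H$.
Evaluating on it gives $\nu_k=k\nu_1$.
Since $H$ is primitive in a unimodular lattice, there is $u\in H^2(S,\Z)$ with $u\cdot H=\nu_1$.
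Then $u$ and $\nu$ agree on every component of every curve in $|L|$.
\end{proof}

\begin{proposition}\label{typeI}
For a model $M$ of type (I), the group $\Theta(M)$ embeds in $H^3(S,\Z)$.
In particular, it is torsion-free.
\end{proposition}
\begin{proof}
By Lemma \ref{degrees}, the differential $d_2$ vanishes on $H^0(B,R^2p_*\Z)$.
As in Section \ref{s:class}, there is an edge map $H^2(B,R^1p_*\Z)\to H^3(\cC,\Z)$, and it is now injective.
It takes the image of $H^2(B,H^1(S,\Z))$ to $H^1(S,\Z)h$.
Since $H^3(B,\Z)=0$, Lemma \ref{sequence} and \eqref{bundleformula} give an embedding
\[
H^2(B,R^1\pi_*\Z)\hookrightarrow H^3(\cC,\Z)/H^1(S,\Z)h=H^3(S,\Z).
\]

It remains to see that $d_2$ vanishes on $H^0(B,R^2\pi_*\Z)$.
The target is torsion-free, so we may check this rationally.
Let $\mathcal I$ be the intersection complex of $\Lambda^\vee_\Q$, normalized to extend $\Lambda^\vee_\Q$ placed in degree zero.
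By the decomposition theorem \cite{BBD}, $\mathcal I[-1]$ is a direct summand of both $R\pi_*\Q$ and $Rp_*\Q$.
Its lowest cohomology sheaf is all of $R^1\pi_*\Q$.
So the differential in question has the same image as
\[
d_2:H^0(B,\mathcal H^1\mathcal I)\to H^2(B,\mathcal H^0\mathcal I).
\]
This map is a summand of the differential for $p$, which is zero.
\end{proof}

To reach an arbitrary fibration we use a density argument of the kind introduced in \cite{Mar14}.

\begin{lemma}\label{dense}
Let $X\to B$ be a Lagrangian fibration of type $\Kn$ or $\Kum$.
The points $t$ for which $X_t\to B$ is isomorphic to a model of type (I) are dense in $T$.
\end{lemma}
\begin{proof}
By Markman \cite{Mar14} and Wieneck \cite{Wie16,Wie18}, the fibration is deformation equivalent to a model of type (I).

The period map identifies $T$ with an open subset of a component $\Omega$ of the period domain of $f^\perp$.
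This projects to a component $\bar\Omega$ of the period domain of $f^\perp/f$, with fibers $\{[\sigma+zf]:z\in\mathbb C\}$.
For the model, $f^\perp/f$ is the primitive cohomology $H^\perp\subset H^2(S,\Z)$.
Deform $(S,H)$ and use the surjectivity of the period map for polarized K3 and abelian surfaces.
We find that each very general $\bar\sigma\in\bar\Omega$ lifts to the period $\sigma$ of a model, marked by a parallel transport operator preserving $f$.

For $u\in f^\perp$, the Eichler transvection
\[
x\mapsto x-q(x,u)f+q(x,f)u-\tfrac12q(u,u)q(x,f)f
\]
fixes $f$ and sends $\sigma$ to $\sigma-q(\sigma,u)f$.
The monodromy group has finite index in $\mathrm O(H^2(X,\Z))$ \cite{Mar11}.
So these transvections are monodromy operators for all $u$ in a subgroup of finite index.
For very general $\bar\sigma$, the real plane spanned by $\operatorname{Re}\bar\sigma$ and $\operatorname{Im}\bar\sigma$ contains no nonzero rational vector.
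The numbers $q(\sigma,u)$ are then dense in $\mathbb C$.

Hence, for a dense set of $t\in T$, there are a model $M$ and a parallel transport Hodge isometry $g:H^2(M,\Z)\to H^2(X_t,\Z)$ with $g(f)=f$.
Both manifolds are projective of Picard rank two.
Let $\theta$ and $\theta'$ be ample on $M$ and $X_t$.
Then $g(\theta)=a\theta'+bf$ with $a>0$, as one sees by pairing with $f$.
So $g$ sends the ample class $\theta+Nf$ to an ample class for $N\gg0$.
By the Torelli theorem \cite[Theorem 1.3]{Mar11}, $g$ is induced by an isomorphism.
It preserves $f$, so it identifies the fibrations.
\end{proof}

\begin{corollary}\label{series}
Theorem \ref{torsionfree} holds in types $\Kn$ and $\Kum$.
\end{corollary}
\begin{proof}
By Lemmas \ref{semicont} and \ref{dense}, $\Theta(X)$ embeds in $\Theta(M)$ for a model $M$ of type (I).
Apply Proposition \ref{typeI}.
\end{proof}

\begin{remark}
One cannot replace $\Theta(X)$ by $H^3(X,F;\Z)$ here.
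For a model of type (I) on a K3 surface, the image of $H^2(M,\Z)$ in $H^2(F,\Z)$ is generated by $m\lambda$.
So $\lambda$ gives an element of order $m$ in $H^3(M,F;\Z)$.
It is kept out of $\Theta(M)$ by the members of $|L|$ with $m$ components, whose codimension can be arbitrarily large.
\end{remark}

\section{O'Grady's examples}\label{s:ogrady}

Let $M$ be a model of type (II), with exceptional divisor $E$.
Thus $|L|$ is either the system of conics pulled back to a double plane, or the system $|2H|$ on a principally polarized abelian surface.
In both cases:
\begin{itemize}
\item the non-reduced curves form a locus of codimension $3$;
\item the non-integral curves form an irreducible divisor $\Delta_2$, whose general member consists of two smooth curves of class $H$ meeting transversally in two points;
\item on the union $\Delta_1$ of the other components of the discriminant, a general member is integral with one node.
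\end{itemize}
We keep the notation $P_b$ for these nodal curves, with $\operatorname{Pic}^0$ denoting multidegree zero.

\begin{lemma}\label{fibers}
Let $b$ be a general point of a component of the discriminant.
Then $P_b$ is connected, and the stable line bundles form a $P_b$-torsor in $M_b$ along which $\pi$ is smooth.
Over $\Delta_1$, this torsor is dense in $M_b$.
Over $\Delta_2$, the only other component of $M_b$ is $E_b$.
In both cases $H_1(M_b,\Z)$ is torsion-free.
\end{lemma}
\begin{proof}
Connectedness needs proof only when $S$ is abelian.
It amounts to the surjectivity of $H_1(\tilde C_b,\Z)\to H_1(S,\Z)$, where $\tilde C_b$ is the normalization.
Over $\Delta_2$ this holds because $S$ is the Jacobian of either component.
If it failed over $\Delta_1$, then $\tilde C_b$ would lift along an isogeny $S'\to S$ of degree $d>1$.
The preimage of $C_b$ would be a union of $d$ translates of a curve of self-intersection $8/d$.
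Their pairwise intersection numbers add up to $4(d-1)$.
But the only singularities of the preimage are $d$ nodes, and $d<4(d-1)$.

Over $\Delta_1$, the sheaves that are not line bundles form a locus of dimension $n-1$ in $M_b$.
Over $\Delta_2$, write $C_b=C'\cup C''$.
The stable sheaves are exactly the line bundles whose restrictions to $C'$ and $C''$ both have Euler characteristic $2$.
The remaining points of the moduli space are direct sums of line bundles of Euler characteristic $1$ on $C'$ and $C''$.
They form a connected abelian variety of dimension $n-1$, over which $E_b$ is a $\mathbb P^1$-bundle.
The locus of stable line bundles is a torsor under the smooth group scheme $P$ near $b$.
This proves the claims about components and smoothness.

Let $b'\in U$ be near $b$, and let $\tau$ be the local monodromy on $\Lambda_{b'}$.
We have $H_1(\operatorname{Pic}^0(C_b),\Z)=H^1(C_b,\Z)$.
Taking kernels of the maps to $H_1(\operatorname{Alb}(S),\Z)$ in Lemma \ref{sequence} gives
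\begin{equation}\label{invariants}
H_1(P_b,\Z)=\Lambda_{b'}^\tau.
\end{equation}
The affine part of $P_b$ is $\mathbb G_m$, so this lattice has rank $2n-1$.
By Lemma \ref{nori} and Corollary \ref{R1}, $\Lambda_{b'}\to H_1(M_b,\Z)$ is surjective with kernel of rank one.
The unit circle in $\mathbb G_m$ is a primitive element of $\Lambda_{b'}$.
It dies in $H_1(M_b,\Z)$, because an orbit map $\mathbb G_m\to M_b$ extends to $\mathbb P^1$.
So the kernel is saturated.
\end{proof}

Choose a Zariski open $B^\circ\subset B$, with complement of codimension at least $2$, that meets the discriminant only in general points.
In particular, we require that Lemma \ref{fibers} holds at these points, and that the direct images of $\pi$ are locally constant along each component of the discriminant in $B^\circ$.
Write $M^\circ$ and $\cC^\circ$ for the preimages of $B^\circ$.
Passing to these opens does not change $H^2$.

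\begin{lemma}\label{vertical}
Let $x\in H^2(M,\Q/\Z)$ vanish on $F$.
Then for some $e\in\Q/\Z$, the class $x-e[E]$ vanishes on every fiber over $B^\circ$.
\end{lemma}
\begin{proof}
Let $D$ be a small disc in a general line, centered at a point $b$ of the discriminant.
Then $M_D$ is smooth.
Choose a section over $D$ through the locus of stable line bundles.
By \eqref{invariants}, each $\gamma\in\Lambda_{b'}^\tau$ gives a family of homomorphisms $S^1\to P$ over $D$.
Translating the section by it gives a solid torus $D\times S^1\to M_D$.

By the Wang sequence, $H_2(M_{D\setminus\{b\}},\Z)$ is generated by the homology of a smooth fiber and the boundaries of these solid tori.
Since $H^2(-,\Q/\Z)=\operatorname{Hom}(H_2(-,\Z),\Q/\Z)$, the class $x$ vanishes over $D\setminus\{b\}$.
So $x|_{M_D}$ is a $\Q/\Z$-combination of the classes of the components of $M_b$.

The full fiber is a principal divisor on $M_D$, and the component of stable sheaves has multiplicity one in it.
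Thus $x|_{M_D}=0$ if $b\in\Delta_1$, and $x|_{M_D}=e[E]|_{M_D}$ for some $e$ if $b\in\Delta_2$.
The divisor $E$ lies over $\Delta_2$.
So the section of $R^2\pi_*(\Q/\Z)$ defined by $x-e[E]$ vanishes on the smooth locus and at one point of each component of the discriminant in $B^\circ$.
Hence it vanishes on $B^\circ$.
\end{proof}

\begin{lemma}\label{residues}
The map
\[
H^3(B^\circ,\Q/\Z)\oplus H^1(S,\Q/\Z)\to H^3(\cC^\circ,\Q/\Z),\qquad(\eta,a)\mapsto p^*\eta+ah,
\]
is injective.
\end{lemma}
\begin{proof}
We use coefficients in $\Q/\Z$.
There is an exact sequence
\[
0\to H^3(\cC)\to H^3(\cC^\circ)\xrightarrow{\ \mathrm{res}\ }\bigoplus\Q/\Z,
\]
where the sum runs over the components of $\cC\setminus\cC^\circ$ of codimension $2$.
There is a similar sequence for $B^\circ$, and $p^*$ acts on residues by flat pullback of cycles.
This action is injective, since the curves over a general point of any codimension $2$ locus are reduced.

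Suppose $p^*\eta+ah=0$.
Then $p^*\eta$ has no residues, so neither does $\eta$.
As $H^3(B)=0$, we get $\eta=0$.
Then $ah=0$ in $H^3(\cC)$, and $a=0$ by \eqref{bundleformula}.
\end{proof}

\begin{proposition}\label{typeII}
For a model $M$ of type (II), the group $H^3(M,F;\Z)$ is torsion-free.
\end{proposition}
\begin{proof}
By universal coefficients, we must show that $H^2(M,F;\Q/\Z)$ is divisible.
The group $H^1(F,\Q/\Z)$ is divisible.
So it suffices to show that each $x\in H^2(M,\Q/\Z)$ vanishing on $F$ lifts to a rational class vanishing on $F$.

By Lemma \ref{vertical}, we may assume that $x$ vanishes on every fiber over $B^\circ$.
By Lemma \ref{fibers}, $R^1\pi_*(\Q/\Z)=R^1\pi_*\Z\otimes\Q/\Z$ on $B^\circ$.
The same holds for $p$, since curves have torsion-free homology.
The Leray spectral sequence therefore attaches to $x$ a class
\[
\xi\in H^1(B^\circ,R^1\pi_*\Z\otimes\Q/\Z).
\]

Tensor the sequence of Lemma \ref{sequence} with $\Q/\Z$.
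The obstruction to lifting $\xi$ to $H^1(B^\circ,R^1p_*(\Q/\Z))$ is a class $a\otimes h$, with $a\in H^1(S,\Q/\Z)$, which dies in $H^2(B^\circ,R^1p_*(\Q/\Z))$.
Then $ah\in H^3(\cC^\circ,\Q/\Z)$ is pulled back from $B^\circ$, so $a=0$ by Lemma \ref{residues}.
The same lemma shows that
\[
d_2:H^1(B^\circ,R^1p_*(\Q/\Z))\to H^3(B^\circ,\Q/\Z)
\]
is zero.
Hence $\xi$ is induced by a class $y\in H^2(\cC,\Q/\Z)$ that vanishes on all fibers over $B^\circ$.

After subtracting a multiple of $h$, we have $y\in H^2(S,\Q/\Z)$.
Some fiber over $B^\circ$ has a component of class $H$, so $y\cdot H=0$.
As $H$ is primitive, $y$ lifts to $u\in H^2(S,\Q)$ with $u\cdot H=0$.
This class vanishes on every fiber of $p$.
It therefore defines an element of $H^1(B,R^1p_*\Q)$, and hence of $H^1(B,R^1\pi_*\Q)$.
Since $H^3(B,\Q)=0$, that element comes from some $w\in H^2(M,\Q)$ vanishing on all fibers.

By construction, $x$ and the reduction of $w$ define the same class $\xi$.
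Their difference lies in the image of $H^2(B^\circ,\Q/\Z)$, which is $(\Q/\Z)f$.
So $x$ lifts to $w+rf$ for some $r\in\Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{torsionfree}]
The two infinite series are covered by Corollary \ref{series}.
Lagrangian fibrations of OG6 type form a single deformation class \cite[\S7]{MR}, and so do those of OG10 type \cite[\S2]{MO}.
For these types, Lemma \ref{semicont} and Proposition \ref{typeII} show that $H^3(X,F;\Z)$ is torsion-free.
So is its subgroup $\Theta(X)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{bimero}]
The degenerate twistor family of $X$ has a projective member $X^s$ \cite{AR}.
It has the same twists and the same degenerate twistor deformations as $X$.
So we may assume that $X$ is projective.
Condition (K) holds by \cite{Kim} and (T) holds by Theorem \ref{torsionfree}, so Theorem \ref{criterion} applies.
The last sentence of Theorem \ref{bimero} follows because $b_3=0$ in type $\Kn$, in type OG6 \cite{MRS}, and in type OG10 \cite{dCRS}.
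\end{proof}

\end{document}
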